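\documentclass[11pt,a4paper,prb,amsmath,amssymb,aps]{revtex4}

\begin{document}
\title{Hannay angle and phase statistics of noisy limit cycles under adiabatic parameter changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In J. Phys. A {\bf 41}, 262002 (2008), N. A. Sinitsyn and J. Ohkubo identified the geometric phase of a driven limit cycle with a Hannay angle in a doubled phase space, and left open what this angle means in the presence of noise. We prove that it is the geometric part of the phase advance of the trajectories selected by a counting field, and that the counting field is the action variable. For small counting fields this holds for a stable limit cycle in any dimension, with Gaussian or reaction noise, even if the driving period far exceeds the phase diffusion time. For a single noisy phase the adiabatic and weak noise limits can be taken in any order, and the integrated Hannay angle keeps its meaning when the optimal trajectory crosses a separatrix.
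\end{abstract}


\maketitle

Geometric phases depend on the contour along which the parameters of a system are carried, but not on the speed of this motion. They were found in quantum mechanics \cite{berry} and in integrable classical mechanics \cite{hannay}, then in dissipative oscillators and patterns \cite{kagan,landsberg}, and later in the counting statistics of stochastic pumps \cite{pump,review}. For an oscillator with weak noise of strength $\nu$, the last two theories apply in different regimes. The deterministic theory ignores phase diffusion, so it needs a driving period $T\ll1/\nu$. The stochastic theory relies on relaxation to a steady state, which takes a time of order $1/\nu$. Links between stochastic oscillators and geometric phases have been discussed qualitatively \cite{du}. In this Letter we show that one classical Hannay angle governs both regimes, and that it describes rare trajectories as well as typical ones.

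In \cite{so} Sinitsyn and Ohkubo generated the phase equation $d\phi/dt=\Omega(\phi,\mu)$ by the Hamiltonian $H=\Lambda\Omega(\phi,\mu)$, with $\Lambda$ conjugate to $\phi$. They found that the phase shift of Kepler and Kagan \cite{kagan} equals the Hannay angle
\begin{equation}
\theta_H=-\frac{\partial}{\partial I}\oint d\mu\cdot\langle\Lambda\,\partial_\mu\phi\rangle ,
\label{so}
\end{equation}
where $I$ is the action and $\langle\cdot\rangle$ is the time average over one fast period. Since this Hamiltonian is linear in $\Lambda$, the angle does not depend on $I$. Noise adds terms nonlinear in $\Lambda$ \cite{kamenev}, and the meaning of the resulting function $\theta_H(I)$ was posed in \cite{so} as an open problem.

The closest later results that we know are deterministic. Geometric phases of general limit cycles are treated in \cite{zhang}. Following a proposal of Evans and Gomes \cite{evans}, Siburg \cite{siburg} proved that the Hannay angle, integrated over $I$, is the first adiabatic correction to the effective Hamiltonian of a convex system with one degree of freedom, provided that all frozen orbits are rotations. We use the same general scheme of correctors, comparison and convexity. Below we treat the stochastic process itself at nonzero noise, allow any number of degrees of freedom, and, for a single phase, remove the restriction to rotations.

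Consider a Markov process in $\mathbb R^n$ with the generator
\begin{equation}
{\cal L}F=f_0\cdot\nabla F+\nu D_{ij}\partial_i\partial_jF+\frac1\nu\sum_r w_r\,[F(x+\nu e_r)-F(x)].
\label{gen}
\end{equation}
The matrix $D\ge0$ describes Gaussian noise, and the finite sum describes reactions with rates $w_r\geq0$ in a volume $1/\nu$. Either may be absent. The coefficients $f_0,D,w_r$ are smooth functions of $x$ and of parameters $\mu(s)$. The parameters traverse a smooth closed contour when $s=\epsilon t$ increases by one, so that $\epsilon=1/T$. We assume that for every $s$ the field $f=f_0+\sum_rw_re_r$ has a limit cycle $\gamma_s$, smooth and periodic in $s$, with $n-1$ Floquet multipliers strictly inside the unit circle. Throughout, $\nu$ and $\epsilon$ are small, and $c,C$ are positive constants independent of both.

The phase makes sense only near the cycle. Let $\psi(x,s)$ be the squared distance to $\gamma_s$, integrated over a long fixed time along the trajectory of the frozen field $f$ that starts at $x$. Near $\gamma_s$ this function is smooth, is comparable to the squared distance, and obeys $f\cdot\nabla\psi\le-c\psi$. Fix a small $a>0$. On the tubes $\psi\le4a$ choose a smooth angle $\phi(x,s)$ modulo $2\pi$ that is periodic in $s$ and grows by $2\pi$ along $\gamma_s$. The process starts at a point with $\psi\le a$, and $\tau$ is the first time at which $\psi\ge3a$. With $\Delta\phi$ the unwrapped increment of $\phi$ during $m$ driving cycles, define
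\begin{equation}
Z_m=\mathbb E\big[e^{I\Delta\phi/\nu};\,\tau>mT\big],\qquad
{\cal F}(I)=\lim_{m\to\infty}\frac\nu m\ln Z_m,\qquad
\Theta(I)=\lim_{m\to\infty}\frac\nu m\,\partial_I\ln Z_m .
\label{obs}
\end{equation}
Our estimates hold for all limit points, so the existence of these limits need not be assumed. The quantity $\Theta$ is the mean phase advance per cycle when trajectories are weighted by $e^{I\Delta\phi/\nu}$. Such weighting is the standard way to select realizations with an atypical advance \cite{chetrite}, and $I=0$ gives the typical ones. The corresponding upper limits for frozen parameters, taken per unit time, are denoted by $E_\nu(I,s)$ and $\omega_\nu(I,s)$. The dynamic phase is
\begin{equation}
\theta_{dyn}=T\int_0^1\omega_\nu(I,s)\,ds .
\end{equation}

The doubling of variables is performed by the nonlinear generator \cite{feng}
\begin{equation}
{\cal H}_\nu[u]\equiv\nu e^{-u/\nu}{\cal L}e^{u/\nu}
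=f_0\cdot\nabla u+D_{ij}(\partial_iu\,\partial_ju+\nu\partial_i\partial_ju)
+\sum_rw_r\big(e^{[u(x+\nu e_r)-u(x)]/\nu}-1\big).
\end{equation}
It is smooth in $\nu$ down to $\nu=0$, where it equals $H(x,\nabla u)$ with
\begin{equation}
H(x,\Lambda)=\Lambda\cdot f_0+\Lambda\cdot D\Lambda+\sum_rw_r\big(e^{\Lambda\cdot e_r}-1\big).
\label{ham}
\end{equation}
This Hamiltonian is in general not integrable, but it has a family of periodic orbits, known from the theory of chemical clocks \cite{gaspard}. The invariant plane $\Lambda=0$ contains $\gamma_s$, on which $dH=f\cdot d\Lambda\ne0$. The nontrivial multipliers of this orbit are those of the limit cycle and their inverses. It is therefore hyperbolic within the level $H=0$, and its stable manifold is locally $\Lambda=0$. By the stable manifold theorem with parameters \cite{hps}, the orbit persists at small energies $E$, and its stable manifold is a graph over the tube that depends smoothly on $(E,s)$. The flow preserves the symplectic form and contracts all directions of this manifold except one, so the manifold is Lagrangian. Hence it has the form $\Lambda=\nabla S$, where
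\begin{equation}
H(x,\nabla S)=E,\qquad S=I\phi+\sigma,\qquad I=\frac1{2\pi}\oint\Lambda\cdot dx ,
\label{hj}
\end{equation}
and $\sigma$ is single valued and periodic in $s$.

The motion on this manifold has the velocity $v=\partial_\Lambda H(x,\nabla S)$. Differentiating (\ref{hj}) with respect to $E$ and integrating over the period $2\pi/\omega$ gives $dI/dE=1/\omega$. We can thus use $I$ as the parameter, and $\theta=\partial_IS$ is the angle variable, with $v\cdot\nabla\theta=\omega$. Choose $I_0>0$ so small that all of this holds for $|I|\le2I_0$ and that $v\cdot\nabla\psi\le-c$ for $a\le\psi\le4a$. Write the orbit as $x(\theta,I,s)$. The total $s$-derivative of $S$ at fixed $\theta$ is $\partial_sS+\Lambda\cdot\partial_sx$, and it integrates to zero around the contour. Consequently
\begin{equation}
K(I)\equiv\int_0^1\langle\partial_sS\rangle\,ds=-\oint d\mu\cdot\langle\Lambda\cdot\partial_\mu x\rangle,
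\qquad \theta_H(I)=\frac{dK}{dI},
\label{K}
\end{equation}
which is the Hannay angle (\ref{so}) of the noisy Hamiltonian (\ref{ham}). It depends on neither $\nu$ nor $T$. At $I=0$ we have $\Lambda=0$ and $\partial_I\Lambda=\nabla\theta$, so $\theta_H(0)=\int_0^1\langle\partial_s\theta\rangle ds$ is the phase of Kepler and Kagan.

{\em Our first result} is that for every fixed integer $M\geq1$, uniformly in $|I|\le I_0$ and $T\le\nu^{-M}$,
\begin{equation}
{\cal F}=T\int_0^1E_\nu\,ds+K(I)+O(\nu+T^{-1}),\qquad
\Theta=\theta_{dyn}+\theta_H(I)+O(\nu+T^{-1}).
\label{main}
\end{equation}
If $\Theta_+$ and $\Theta_-$ refer to the two orientations of the contour, then also
\begin{equation}
\tfrac12(\Theta_+-\Theta_-)=\theta_H(I)+O(\nu+T^{-2}).
\label{odd}
\end{equation}
Thus the action is the counting field, and $\theta_H(I)$ can be measured without knowing the dynamic phase.

For the proof we first show that, for smooth $g(x,I,s)$, the equation
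\begin{equation}
v\cdot\nabla u=\langle g\rangle-g
\label{transport}
\end{equation}
has a unique smooth solution on the tube with $\langle u\rangle=0$. Let $\Pi$ be the return map of $v$ on a transversal section, in coordinates in which its fixed point is the origin. Let $g_1$ be the integral of $g-\langle g\rangle$ up to the first return, so that $g_1(0)=0$. On the section, (\ref{transport}) reads $u-u\circ\Pi=g_1$. Since $\Pi$ is a contraction near the origin, the iterates $\Pi^k$ and all their derivatives, including those in $I$ and $s$, decay exponentially. Hence $u=\sum_{k\ge0}g_1\circ\Pi^k$ is smooth, and the flow extends it to the tube. Two solutions differ by a function that is constant on trajectories, and therefore by a constant.

Now take $N=2M+3$ and $U=\sum_{j+k\le N}\epsilon^j\nu^kS_{jk}$ with $S_{00}=S$. For $j+k\geq1$, the coefficient of $\epsilon^j\nu^k$ in $\epsilon\partial_sU+{\cal H}_\nu[U]$ is $v\cdot\nabla S_{jk}+g_{jk}$, where $g_{jk}$ is single valued and contains only terms of lower order. Solving (\ref{transport}) order by order, we obtain
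\begin{equation}
\epsilon\partial_sU+{\cal H}_\nu[U]={\cal E}(I,s)+R,\qquad
{\cal E}=\sum_{j+k\le N}\epsilon^j\nu^kE_{jk},\qquad |R|\le\eta\equiv C(\epsilon+\nu)^{N+1}.
\label{wkb}
\end{equation}
Here $E_{00}=E$, and $E_{jk}=\langle g_{jk}\rangle$ otherwise. In particular $E_{10}=\langle\partial_sS\rangle$, while the $E_{0k}$ involve only the frozen system.

To turn this expansion into an estimate, put $u=U(x,\epsilon t)-\int_0^t{\cal E}\,dt'$. Then $\nu(\partial_t+{\cal L})e^{u/\nu}=Re^{u/\nu}$, so $e^{(u-\eta t)/\nu}$, stopped at $\tau$, is a supermartingale. Integrability holds because increments of $\phi$ over bounded times have all exponential moments. This gives an upper bound.

For the lower bound we must account for trajectories that leave the tube. Let $\zeta=e^{\delta(\psi-3a)/\nu}$ and $F=e^{u/\nu}(1-\zeta)$. Then
\begin{equation}
\nu(\partial_t+{\cal L})F=(R-R_1\zeta)e^{u/\nu},\qquad R_1=\delta\,v\cdot\nabla\psi+O(\delta^2+\epsilon+\nu).
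\end{equation}
Fix $\delta>0$ so small that $R_1\le-c\le-\eta$ for $a\le\psi<3a$. In this region $R-R_1\zeta\ge-\eta(1-\zeta)$. For $\psi\le a$ we have $\zeta\le e^{-2\delta a/\nu}\le\eta$, so that $R-R_1\zeta\ge-C\eta(1-\zeta)$. Hence $e^{C\eta t/\nu}F$, stopped at $\tau$, is a submartingale. Moreover $F\le0$ at time $\tau$, $F\le e^{u/\nu}$ everywhere, and $F\ge e^{u/\nu}/2$ initially. With $\Delta U$ the increment of $U$ up to time $t$, the two bounds give, for all $t$,
\begin{equation}
\nu\ln\mathbb E\big[e^{\Delta U/\nu};\,\tau>t\big]=\int_0^t{\cal E}\,dt'+O(\eta t+\nu).
\label{mart}
\end{equation}

Since $U-I\phi$ is bounded, it follows that
\begin{equation}
\frac\nu m\ln Z_m=G(I)+O(\eta T+m^{-1}),\qquad G(I)=T\int_0^1{\cal E}\,ds .
\end{equation}
The left side is convex in $I$, so its derivative lies between its difference quotients with steps $\pm\sqrt\eta$. Using $|\partial_I^2G|\le CT$ and letting $m\to\infty$, we find
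\begin{equation}
|{\cal F}-G|+|\Theta-\partial_IG|\le CT\sqrt\eta\le CT(\epsilon+\nu)^{M+2}\le C(\epsilon^2+\nu^2).
\label{convex}
\end{equation}
The same argument with frozen parameters shows that $E_\nu$ and $\omega_\nu$ differ from $\sum_k\nu^kE_{0k}$ and its $I$-derivative by $O(\nu^{M+2})$. The remaining terms of $G$ add up to $K+O(\nu+\epsilon)$, and this relation can be differentiated in $I$. This gives (\ref{main}). Reversing the contour replaces $\epsilon$ by $-\epsilon$ in (\ref{wkb}). The odd part of ${\cal E}$ is $\epsilon E_{10}+O(\epsilon\nu+\epsilon^3)$, which gives (\ref{odd}) and completes the proof.

For $T\ll1/\nu$ the Hannay angle is also visible on individual trajectories. Let $\mu$ and $\phi(x,s)$ be independent of $s$ near $s=0$. Then the $S_{jk}$ with $j\ge1$ vanish there, and $U=S+O(\nu)$ at both ends of a cycle. Weight the trajectories that survive one cycle by $e^{\Delta S/\nu}$, and denote the normalized average by $\mathbb E_I$. We apply (\ref{mart}) at $I$ and at $I+\kappa$, noting that $\Delta S$ changes by $\kappa\Delta\theta+O(\kappa^2)$. This yields
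\[
\nu\ln\mathbb E_I\,e^{\kappa(\Delta\theta-\partial_IG)/\nu}\le C(T\kappa^2+\nu+\eta T).
\]
By the exponential Chebyshev inequality with $\kappa=\pm y/(2CT)$, the probability that $|\Delta\theta-\partial_IG|$ exceeds a fixed $y>0$ is at most $Ce^{-c/\nu T}$. Therefore $\Delta\theta-T\int_0^1\omega\,ds$ converges in probability to $\theta_H(I)$ when $T\to\infty$ and $\nu T\to0$.

{\em For a single phase} the restrictions on $I$ and $T$ can be lifted. Consider the noisy version of the equation studied in \cite{so},
\begin{equation}
\frac{d\phi}{dt}=\Omega(\phi,\mu)+\sqrt{2\nu D(\phi,\mu)}\,\xi(t),\qquad \Omega>0,\quad D>0,
\label{ring}
\end{equation}
with unit white noise $\xi$ in the It\^o sense. No tube is needed, and we set $\tau=\infty$. By the Krein--Rutman theorem the limits (\ref{obs}) exist, with $\Theta=\partial_I{\cal F}$ and $\omega_\nu=\partial_IE_\nu$. From now on a prime denotes $\partial_\phi$, a dot denotes $d/ds$, and a bar denotes the uniform average over $\phi$. The Hamiltonian is
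\begin{equation}
H=\Lambda\Omega+D\Lambda^2=D(\Lambda+b)^2-V,\qquad b=\frac{\Omega}{2D},\qquad V=Db^2 .
\end{equation}
Put $V_*=\min_\phi V$, $q=\sqrt{(V-V_*)/D}$ and $J=I+\bar b$. The rotations have $E>-V_*$ and $\Lambda+b=P_0\equiv\pm\sqrt{(V+E)/D}$. Their actions fill the region $|J|>\bar q$. We call a time $s$ {\em running} if $|J|>\bar q$, {\em pinned} if $|J|<\bar q$, and {\em critical} if $|J|=\bar q$. The pinned region is the known flat part of the frozen generating function \cite{ring}, where the optimal trajectory rests at a minimum of $V$. Since $q<b$, all times are running when $I\ge0$.

{\em Our second result} is that if all times are running, then (\ref{main}) and (\ref{odd}) hold with no relation between $\nu$ and $T$, uniformly on compact sets of such $I$.

To prove it we expand around the exact frozen solution. The principal eigenfunction of the generator with a counting field gives $S_\nu=I\phi+\sigma_\nu$, with $\sigma_\nu$ periodic in $\phi$ and smooth in $(\phi,I,s)$, such that ${\cal H}_\nu[S_\nu]=E_\nu$. We normalize $\sigma_\nu$ and $\sigma$ to vanish at a common point that moves smoothly and periodically with $s$. In terms of $P=S_\nu'+b$,
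\begin{equation}
\nu P'+P^2=(V+E_\nu)/D+\nu b',\qquad \bar P=J,
\label{ric}
\end{equation}
and for any $u$,
\begin{equation}
{\cal H}_\nu[S_\nu+u]=E_\nu+Lu+Du'^2,\qquad Lu=D(\nu u''+2Pu').
\label{lin}
\end{equation}
Let $P_0>0$; the other sign is treated by reflection. Comparing ${\cal H}_\nu[S_\nu]$ with ${\cal H}_\nu[S]$ at the extrema of $S_\nu-S$ gives $|E_\nu-E|\le C\nu$. The difference $y=P-P_0$ obeys
\begin{equation}
\nu y'+(2P_0+y)y=(E_\nu-E)/D+\nu(b'-P_0')=O(\nu).
\label{diff}
\end{equation}
It has zero mean, so it vanishes somewhere. To the right of that point it cannot leave a strip $|y|\le C\nu$, because $y'$ points inward on the boundary of the strip. Thus $P=P_0+O(\nu)\ge c$.

Consider next the linear problem
\begin{equation}
\nu y'+Ay=r+\lambda/D,\qquad c\le A(\phi)\le C,
\label{linprob}
\end{equation}
for a periodic $y$ with a prescribed mean and an unknown constant $\lambda$. The periodic solution of $\nu y'+Ay=r$ lies between $\min(r/A)$ and $\max(r/A)$. In particular, the solution for $r=1/D$ is bounded below by a positive constant. Hence (\ref{linprob}) is uniquely solvable, and $\max|y|+|\lambda|\le C(\max|r|+|\bar y|)$.

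By (\ref{ric}), each derivative of $(P,E_\nu)$ in $(\phi,I,s)$ solves such a problem, with $A=2P$ and with $r$ made of lower derivatives. By induction all these derivatives are bounded uniformly in $\nu$. The same induction applied to (\ref{diff}) shows that all derivatives of $P-P_0$ are $O(\nu)$. The equation $Lu=\lambda-g$ is again of the form (\ref{linprob}), with $y=u'$ and $\bar y=0$. Its solution is therefore smooth uniformly in $\nu$. Subtracting the equation with $\nu=0$ shows that $\lambda=\langle g\rangle+O(\nu)$, together with all derivatives.

We can now repeat the recursion in powers of $\epsilon$ alone. With $U=S_\nu+\sum_{j=1}^5\epsilon^jS_j$ it gives
\begin{equation}
\epsilon\partial_sU+{\cal H}_\nu[U]=E_\nu+\sum_{j=1}^5\epsilon^jE_j+O(\epsilon^6),\qquad E_1=\langle\partial_s\sigma\rangle+O(\nu).
\label{run}
\end{equation}
The martingale and convexity arguments apply with $\eta=C\epsilon^6$ and without the factor $1-\zeta$. Then $T\sqrt\eta=O(\epsilon^2)$ for every $\nu$, which proves the second result. Note that $\nu^{-1}\int_0^1E_1ds$ is the Berry phase of the counting operator used in \cite{pump}. Its weak noise asymptotics is thus $K/\nu$.

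{\em Our third result} allows the frozen orbit to reach the separatrix. For ordinary Hamiltonian trajectories such a crossing changes the action \cite{separatrix}, and the usual derivation of the Hannay angle fails. Suppose that for every $s$ the function $V$ has a unique and nondegenerate global minimum $\phi_*(s)$, which we call the bottleneck. Let $I$ be any real number for which the critical times have measure zero; this excludes at most countably many values. Normalize $\sigma_\nu$ and $\sigma$ to vanish at $\phi_*$, write $b_*=b(\phi_*,s)$, and set
\begin{equation}
K(I)=\int_0^1{\cal A}\,ds,\qquad
{\cal A}(s)=\begin{cases}\langle\partial_s\sigma\rangle&\text{at running times},\\
(I+b_*)\dot\phi_*&\text{at pinned times}.\end{cases}
\label{Kgen}
\end{equation}
This agrees with (\ref{K}) when all times are running. We claim that
\begin{equation}
{\cal F}(I)-T\int_0^1E_\nu(I,s)\,ds\;\longrightarrow\;K(I)
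\label{cross}
\end{equation}
when $\nu\to0$ and $T\to\infty$ in an arbitrary manner. Consequently, for two such values of $I$,
\begin{equation}
\int_{I_1}^{I_2}(\Theta-\theta_{dyn})\,dI\;\longrightarrow\;K(I_2)-K(I_1).
\end{equation}

The main step of the proof is to establish the bounds
\begin{equation}
|\partial_s\sigma_\nu|\le C\quad\text{for all }s,\qquad
|\partial_s\sigma_\nu-{\cal A}|\le C(d+\sqrt\nu)\quad\text{at pinned times},
\label{key}
\end{equation}
where $d$ is the distance from $\phi$ to $\phi_*$ on the circle. Here and below, statements about pinned times are uniform on compact intervals of such times.

We begin with the size of $P$. Put $h=E_\nu+V_*$ and $\varrho=d^2+|h|+\nu$. By the assumption on the bottleneck, $cd^2\le q^2\le Cd^2$. Equation (\ref{ric}) becomes $\nu P'+P^2=Q$ with $Q=q^2+h/D+\nu b'$, and it implies
\begin{equation}
-C\nu\le h\le C,\qquad |P|\le C\sqrt\varrho .
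\label{size}
\end{equation}
The upper bound on $h$ follows by evaluating ${\cal H}_\nu[S_\nu]$ at a maximum of $\sigma_\nu$. For the other two bounds set $P=\sqrt\nu\,p$ and $\phi=\phi_0+\sqrt\nu z$, so that $dp/dz+p^2=Q/\nu$. If $Q/\nu\le-4$ on $|z|\le1$, comparison with translates of $-2\tan2z$ shows that $p$ blows up there. Taking $\phi_0=\phi_*$ we conclude that $h\ge-C\nu$. If $Q/\nu\le\lambda^2$ on $|z|\le1$, comparison with $\lambda\coth\lambda(z\pm1)$ gives $|p(0)|\le\lambda\coth\lambda\le\lambda+1$. The choice $\lambda^2=C\varrho(\phi_0)/\nu$ gives the bound on $P$.

Next we construct a barrier for $L$. Let $\chi(\phi-\phi_*)\in[0,1]$ be a smooth cutoff that vanishes near $\phi_*$ and equals one outside a small neighborhood of it. For the first bound in (\ref{key}) take $P_1=0$. For the second take $P_1=J\chi q/\overline{\chi q}$, so that $\bar P_1=J$. In both cases $|P_1|\le(1-c)q$, if the neighborhood is small enough. By (\ref{size}), the function $B_0=\int_{\phi_*}^\phi(P_1-P)\,d\phi$ satisfies
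\begin{equation}
LB_0=D\big[\nu P_1'+P_1^2-(P-P_1)^2-Q\big]\le-c_1\varrho+C_1\nu .
\label{B0}
\end{equation}
Put $z_1^2=2C_1/c_1$. Wherever $\varrho\ge z_1^2\nu$, the right side is at most $-c_1\varrho/2$. If $|h|\ge z_1^2\nu$, this holds everywhere and we set $B=B_0$. Otherwise $|P|\le C\sqrt\nu$ for $d\le z_1\sqrt\nu$, and we set
\[
B=B_0+\nu\int_0^{d/\sqrt\nu}\max\big(e^{\beta(z_1-z)}-1,\,0\big)\,dz .
\]
For a large constant $\beta$, the operator $L$ applied to the added term is at most $-\beta D\nu\le-C_1\nu$ for $0<d<z_1\sqrt\nu$, and is zero for larger $d$. In either case $B$ is $C^1$ and piecewise $C^2$ on the interval $\phi_*<\phi<\phi_*+2\pi$, and there
\begin{equation}
LB\le-c\varrho,\qquad |B'|\le C .
\label{B}
\end{equation}
In the pinned case $B_0$ is periodic, so $B$ vanishes at both ends of the interval and $B\le Cd$.

Let $\langle\cdot\rangle_\nu$ be the average over the stationary distribution of the diffusion generated by $L$. It annihilates $Lu$ for periodic $u$. The angle $\theta_\nu=\partial_IS_\nu$ obeys $L\theta_\nu=\omega_\nu$ and grows by $2\pi$ per turn. It is monotone. Indeed, at any zero of the periodic function $\theta_\nu'$ its slope would be $\omega_\nu/\nu D$, which is impossible for $\omega_\nu\ne0$ and forces $\theta_\nu'\equiv0$ for $\omega_\nu=0$. Since $B_0+(J-\bar P_1)\theta_\nu$ is periodic, averaging (\ref{B0}) gives
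\begin{equation}
\langle\varrho\rangle_\nu\le C(|\omega_\nu|+\nu)\quad\text{for all }s,\qquad
|h|\le\langle\varrho\rangle_\nu\le C\nu\quad\text{at pinned times}.
\label{avg}
\end{equation}

Now differentiate the equation for $P$ with the operator $\hat\partial_s=\partial_s+\dot\phi_*\partial_\phi$, which follows the bottleneck. Since $q^2$ has a double zero at $\phi_*$ for every $s$, we have $\hat\partial_sq^2=O(d^2)$. Hence $y=\hat\partial_sP$ obeys $D(\nu y'+2Py)=\dot h+O(\varrho)$, with $\bar y=\dot J$. The function
\[
g=\int_{\phi_*}^\phi\big(y-\dot J\chi/\bar\chi\big)\,d\phi
\]
is periodic and vanishes at $\phi_*$. It satisfies $Lg=\dot h+O(\varrho)$, because $\varrho\ge c$ on the support of $\chi$. Averaging this equation gives $|\dot h|\le C\langle\varrho\rangle_\nu$.

By (\ref{avg}), $|Lg|\le C(\varrho+|\omega_\nu|)$ for all $s$. On the interval between $\phi_*$ and $\phi_*+2\pi$ we compare $\pm g$ with a multiple of $B-{\rm sign}(\omega_\nu)\theta_\nu$, shifted to be nonnegative. This function has bounded oscillation, so the maximum principle yields $|g|\le C$. At pinned times $|Lg|\le C\varrho$, and comparison with $B$ alone yields $|g|\le Cd$. Finally, $\sigma_\nu=\int_{\phi_*}^\phi(P-b-I)\,d\phi$, so that
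\[
\partial_s\sigma_\nu=g+\int_{\phi_*}^\phi\big(\dot J\chi/\bar\chi-\hat\partial_sb\big)\,d\phi+\dot\phi_*(I+b-P).
\]
The integrand is bounded and has zero mean, so the integral is $O(d)$. Together with (\ref{size}) and (\ref{avg}) this proves (\ref{key}). In particular, ${\cal A}$ is bounded.

The last step is to add up the contributions of different parts of the contour. For an interval of $s$, let $\Delta S_\nu$ be the increment of $S_\nu$ along the process, and put
\[
Y=\nu\ln\mathbb E\,e^{\Delta S_\nu/\nu}-T\int E_\nu\,ds .
\]
By the Markov property, bounds on $Y$ that are uniform in the starting point add over consecutive intervals. As before, upper and lower bounds on $\epsilon\partial_sU+{\cal H}_\nu[U]$ give a supermartingale and a submartingale. On any interval, the choice $U=S_\nu$ and the first bound in (\ref{key}) show that $|Y|$ is at most $C$ times the length of the interval. On a compact running interval, (\ref{run}) gives $Y=\int{\cal A}\,ds+O(\nu+\epsilon)$.

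On a compact pinned interval we use $U_\pm=S_\nu\pm\alpha B_0$ with $\alpha=\epsilon(\epsilon+\nu)^{-1/3}$. The functions $B_0$, $B_0'$ and $\partial_sB_0$ are bounded, the last one by (\ref{key}). From (\ref{lin}), (\ref{key}) and (\ref{B0}),
\begin{align}
\pm\big(\epsilon\partial_sU_\pm+{\cal H}_\nu[U_\pm]-E_\nu-\epsilon{\cal A}\big)
&\le C\epsilon(d+\sqrt\nu)-c\alpha d^2+C\alpha(\epsilon+\nu+\alpha)\nonumber\\
&\le C\epsilon(\epsilon+\nu)^{1/3},
\end{align}
where we used $C\epsilon d-c\alpha d^2\le C\epsilon^2/\alpha$. Hence $Y=\int{\cal A}\,ds+O\big((\epsilon+\nu)^{1/3}\big)$ on this interval.

The critical times form a closed set of measure zero. We cover it by finitely many open intervals of total length $\delta$. The rest of the cycle consists of finitely many compact intervals, each of them either running or pinned. For the whole cycle we thus have $\limsup|Y-K|\le C\delta$, uniformly in the starting point, and $\delta$ is arbitrary. Since $\sigma_\nu$ is bounded, iteration over $m$ cycles gives (\ref{cross}), which completes the proof.

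If the whole contour is pinned and the bottleneck winds $\ell$ times around the circle, then (\ref{Kgen}) gives
\begin{equation}
K=2\pi\ell I+\oint b_*\,d\phi_*,\qquad \frac{dK}{dI}=2\pi\ell .
\end{equation}
The geometric shift is then quantized, as in low temperature stochastic pumps \cite{chernyak}.

The function $\theta_H(I)$ is not determined by the deterministic motion. Let $\Omega$ be constant, and let only the noise profile rotate, $D=D(\phi-2\pi s)$. In the running region $K=2\pi(I-\langle\Lambda\rangle)$, where the average is taken with the weight $1/v$. For small $E=\Omega I+O(I^2)$ we have $\Lambda=E/\Omega-DE^2/\Omega^3+O(E^3)$ and $v=\Omega+2DE/\Omega+O(E^2)$. Therefore
\begin{equation}
\theta_H(I)=-\frac{12\pi}{\Omega^2}\big(\overline{D^2}-\bar D^2\big)I^2+O(I^3).
\end{equation}
The phase of Kepler and Kagan vanishes here. Nevertheless, atypically fast and slow realizations acquire a geometric shift that stays finite as $\nu\to0$.

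{\em In conclusion,} the Hannay angle of the doubled Hamiltonian is the geometric phase shift of a noisy oscillator observed at the counting field $I$, and its integral $K$ is the geometric part of the generating function. This answers the question raised in \cite{so}. In many dimensions we proved it for small $I$ and for periods up to any power of $1/\nu$. For a single phase we proved it with no relation between $\nu$ and $T$, and extended it across the separatrix, where the statement concerns the angle integrated over $I$. We have not treated contours along which the bottleneck jumps, and the behavior of $\Theta$ at a fixed $I$ in the crossing regime remains to be determined.

\end{document}
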